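\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{crly}{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{On the cobordism of cusp and corank-$2$ singular loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Csépai, Szűcs and Terpai proved that the cusp locus of a cusp map is cobordant, inside the source manifold, to the corank-$2$ locus of its de-suspension. This explains why the two singularities have the same Thom polynomial. We give a short proof which needs neither a normal form nor the construction of a special perturbation: both loci are transverse zero sets of sections of the cokernel bundle over the singular set. The proof applies to all Morin maps, which answers a question of the same authors.
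\end{abstract}

{\small
\noindent\textit{2020 Mathematics Subject Classification.} 57R45 (Primary); 57R90 (Secondary)

\noindent\textit{Key words and phrases.} Morin maps; singular loci; embedded cobordism\par}

\section{Introduction}
\label{sec:intro}

This paper compares two singularities of smooth real maps: the cusp $\Sigma^{1_2}=\Sigma^{1,1,0}$ for maps of codimension $k$, and the corank-$2$ singularity $\Sigma^2$ for maps of codimension $k-1$. Here a map $M^n\to N^{n+k}$ is said to have codimension $k$, and corank means the dimension of the kernel. Both singularities have the modulo $2$ Thom polynomial $w_{k+1}^2+w_kw_{k+2}$. Fehér asked for a geometric reason, and Csépai, Szűcs and Terpai \cite[theorem 1]{cst} found one in an embedded cobordism between the two loci. Their proof depends on a long computation with the normal form of the cusp, which suggests the following:

\begin{ques}
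  Can this cobordism be seen directly? Does it exist for every Morin map?
\end{ques}

The second part is asked in \cite[section 5]{cst}. We answer both parts positively (see theorem \ref{thm:mor} and corollary \ref{crly:cusp}). First we recall the terminology of \cite{cst}, in which a map is \textit{generic} if its jet extensions are transverse to the Thom--Boardman strata.

\begin{defi}
  Let $f\colon M\to N$ be smooth. A \textit{de-suspension} of $f$ is a generic map $\tilde f\colon M\times\R\to N$ which is sufficiently close to $(p,t)\mapsto f(p)$ and whose singular strata are transverse to $M\times\{0\}$. (The only closeness we shall use is that of $\tilde f|_{M\times\{0\}}$ to $f$ in the $C^2$ topology.)
\end{defi}

\begin{defi}
  A \textit{Morin map} is a generic map of corank at most $1$ everywhere. It is a \textit{cusp map} if each of its singular points is a fold ($\Sigma^{1,0}$) or a cusp ($\Sigma^{1,1,0}$).
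\end{defi}

For a Morin map $f$ the submanifold $\Sigma^{1,1}(f)$ is the closure of the cusp locus $\Sigma^{1_2}(f)$. An \textit{embedded cobordism} between closed submanifolds $X_0,X_1\subset M$ is a compact submanifold of $M\times[0,1]$ which meets $M\times\{0,1\}$ transversely and exactly in its boundary $X_0\times\{0\}\cup X_1\times\{1\}$.

Section \ref{sec:result} contains the statements and a comparison with earlier work. Section \ref{sec:pre} recalls the standard descriptions of the strata and fixes their coorientations. The proofs are in section \ref{sec:prf}, and section \ref{sec:fin} closes with remarks and a question that remains open.

\section{Formulation of the results}
\label{sec:result}

Identifying $M$ with $M\times\{0\}\subset M\times\R$, we prove:

\begin{thm}
  \label{thm:mor}
  Let $M$ be closed, let $f\colon M^n\to N^{n+k}$ be a Morin map with $k\ge1$, and let $\tilde f$ be a de-suspension of $f$. Then there is an embedded cobordism in $M$ between $\Sigma^{1,1}(f)$ and $\Sigma^2(\tilde f)\cap M$. For odd $k$ it has a coorientation extending the natural coorientations of these two loci.
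\end{thm}

The theorem of Csépai, Szűcs and Terpai is a special case:

\begin{crly}[{\cite[theorem 1]{cst}}]
  \label{crly:cusp}
  Let $M$ be closed, let $f\colon M^n\to N^{n+k}$ be a cusp map with $k\ge1$, and let $\tilde f$ be a de-suspension of $f$. Then there is an embedded cobordism in $M$ between $\Sigma^{1_2}(f)$ and $\Sigma^2(\tilde f)\cap M$. For odd $k$ and oriented $M$ and $N$ it is an oriented cobordism.
\end{crly}

The proof in \cite{cst} uses the second derivative of $f$ to build a particular map $M\times\R\to N$ for which the two loci are equal. The transversality of its $1$-jet to $\Sigma^2$ must then be verified, which takes the whole appendix of that paper, and the map must be joined to the given de-suspension by a suitable homotopy. We go in the opposite direction. Instead of making a map out of a section, we read off a section from the given de-suspension, namely $\partial_t\tilde f$ modulo the image of $TM$. The transversality we need then follows directly from the hypotheses.

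\begin{rmk}
  Several ingredients come from earlier work. The intrinsic second derivative is due to Porteous \cite{po}, and it is regarded as a section of $\coker df$ in the original proof in \cite{cst}. That the zero sets of two transverse sections of a bundle are cobordant is classical. This is applied in \cite[theorem 2]{cst}, building on \cite{sz}, to projections of immersions, with the normal bundle of the immersion as the bundle. Morin loci are also cut out of the singular set by sections in Kazarian's argument presented in \cite[proof of theorem 4]{cst}. Our contribution is to observe that the cokernel bundle over the singular set serves for both loci, for every Morin map and every de-suspension. No result of \cite{cst} is used below.
\end{rmk}

\section{Singularities and coorientations}
\label{sec:pre}

We call a section of a vector bundle \textit{transverse} if it is transverse to the zero section. Square brackets denote classes in a cokernel, and a pulled back bundle keeps its name. We use the following two standard descriptions of strata; see \cite{po} or \cite[chapter VI]{gg}.

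First, the $1$-jets of corank $r$ form a submanifold of the jet space. Its normal space at $A$ is $\Hom(\ker A,\coker A)$, and in charts the normal component of a variation $\dot A$ of $A$ is
\begin{equation}
  \label{eq:normal}
  x\mapsto[\dot Ax],\qquad x\in\ker A.
\end{equation}
We need the strata $\Sigma^1\subset J^1(M,N)$ and $\Sigma^2\subset J^1(M\times\R,N)$. Over $\Sigma^1$ the kernels form a line bundle $K$ and the cokernels form a bundle $C$ of rank $k+1$.

Second, write a $2$-jet in charts as $(A,B)$, where $A$ is the $1$-jet and $B$ is the second derivative. Let $S_0\subset J^2(M,N)$ be the submanifold where $A\in\Sigma^1$. On $S_0$ the map $K\otimes K\to C$ induced by $B$ does not depend on the charts, and $\Sigma^{1,1}$ is the set where it vanishes. Fix a Riemannian metric on $M$ and put
$$u_0(A,B):=[B(e,e)],\qquad e\in\ker A,\quad |e|=1.$$
The sign of $e$ does not matter, so $u_0$ is a section of $C$ over $S_0$ with zero set $\Sigma^{1,1}$. It is transverse, because for fixed $A$ it is a surjective linear function of $B$.

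The rest of this section is needed only for odd $k$, when $C$ has even rank.

\begin{defi}
  \label{defi:coor}
  Let $h\colon X\to J^1(M,N)$ be transverse to $\Sigma^1$, and let $\sigma$ be a transverse section of $C$ over $h^{-1}(\Sigma^1)$. The derivatives of $\sigma$ and $h$ place the normal bundle $\nu$ of $\sigma^{-1}(0)\subset X$ in an exact sequence
  $$0\to C\to\nu\to\Hom(K,C)\to0.$$
  At a given point, identify $\Hom(K,C)$ with $C$ by evaluation on a unit vector $e\in K$, and give both copies of $C$ the same orientation. This orients $\nu$. Reversing the orientation of $C$ contributes the sign $(-1)^2$ and reversing $e$ contributes $(-1)^{k+1}$, so for odd $k$ the result is independent of the choices. We call it the coorientation \textit{induced} by $\sigma$.
\end{defi}

The \textit{natural coorientation} of $\Sigma^{1,1}$ is the one induced by $u_0$; a change of metric only multiplies $u_0$ by a positive function. For a jet in $\Sigma^2$ with cokernel $Q$, a basis of the kernel identifies the normal space with $Q\oplus Q$, and the \textit{natural coorientation} of $\Sigma^2$ is obtained by orienting both summands alike. The basis is irrelevant since $\dim Q=k+1$ is even. The loci of maps inherit these coorientations by pullback.

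\begin{rmk}
  Over a fixed point of the source and of the target both strata are connected. Hence a coorientation of either that does not depend on coordinates is unique up to an overall sign, and the above merely fixes these signs.
\end{rmk}

\section{Proofs}
\label{sec:prf}

We shall apply the following elementary fact twice.

\begin{lemma}
  \label{lemma:pull}
  Let $S\subset E$ be a submanifold and let $u$ be a transverse section of a vector bundle over $S$, with zero set $Z$. If $\varphi\colon M\to E$ is transverse to $S$ and to $Z$, then $u\circ\varphi$ is a transverse section over $\varphi^{-1}(S)$.
\end{lemma}

\begin{proof}
  Let $\varphi(p)\in Z$. Any $y\in T_{\varphi(p)}S$ can be written as $d\varphi(x)+z$ with $z$ tangent to $Z$. Then $d\varphi(x)$ is tangent to $S$, so $x$ is tangent to $\varphi^{-1}(S)$, and $d(u\circ\varphi)(x)=du(y)$. Since $du$ is onto, so is $d(u\circ\varphi)$.
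\end{proof}

\begin{proof}[Proof of theorem \ref{thm:mor}]
  Join $f_0:=f$ to $f_1:=\tilde f|_M$ along short geodesics of $N$. This gives a homotopy $f_s$ all of whose members are $C^2$-close to $f$. As $M$ is compact and $\Sigma^1$ is closed in the open set of jets of corank at most $1$, every $f_s$ has corank at most $1$ and every $j^1f_s$ is transverse to $\Sigma^1$. Therefore
  $$V:=\{(p,s)\in M\times[0,1]\mid j^1f_s(p)\in\Sigma^1\}$$
  is an embedded cobordism between $\Sigma^1(f_0)$ and $\Sigma^1(f_1)$, and it carries the bundle $C$. We cut out the two loci by sections of $C$ over the two ends of $V$.

  \smallskip
  \textit{The end $s=0$.} Since $f$ is generic, $j^2f$ is transverse to $S_0$ and to $\Sigma^{1,1}$. By lemma \ref{lemma:pull}, $\sigma_0:=u_0\circ j^2f$ is a transverse section of $C$ over $\Sigma^1(f_0)$. Its zero set is $\Sigma^{1,1}(f)$.

  \smallskip
  \textit{The end $s=1$.} Let $E$ be the restriction of $J^1(M\times\R,N)$ to $M$. Its elements are the linear maps $(x,t)\mapsto Ax+tv$, which we write as pairs $(A,v)$ with $A\in J^1(M,N)$. On the submanifold $S_1\subset E$ where $A\in\Sigma^1$, put
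  $$u_1(A,v):=[v].$$
  This section of $C$ is transverse, because for fixed $A$ it is a surjective linear function of $v$. The corank of $(A,v)$ exceeds that of $A$ by one if $v\in\im A$, and equals it otherwise. So in the open subset of $E$ where $A$ has corank at most $1$, the zero set of $u_1$ is exactly $\Sigma^2\cap E$.

  The map $\varphi:=(j^1\tilde f)|_M=(j^1f_1,\partial_t\tilde f|_M)$ takes its values in this open subset. It is transverse to $S_1$ because $j^1f_1$ is transverse to $\Sigma^1$. It is transverse to $\Sigma^2\cap E$ because $j^1\tilde f$ is transverse to $\Sigma^2$ and $M$ is transverse to $\Sigma^2(\tilde f)$. By lemma \ref{lemma:pull}, $\sigma_1:=u_1\circ\varphi$ is a transverse section of $C$ over $\Sigma^1(f_1)$. Its zero set is $\Sigma^2(\tilde f)\cap M$.

  \smallskip
  \textit{The cobordism.} Extend $\sigma_0$ and $\sigma_1$ to a transverse section $\sigma$ of $C$ over $V$. (Take any smooth extension and add $s(1-s)\sum c_j\tau_j$, where the finitely many sections $\tau_j$ span every fibre; by Sard's theorem almost all constants $c_j$ will do.) Then $W:=\sigma^{-1}(0)\subset M\times[0,1]$ is the required embedded cobordism.

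  \smallskip
  \textit{The coorientation.} For odd $k$, give $W$ the coorientation induced by $\sigma$. By the chain rule it restricts at the two ends to the pullbacks of the coorientations induced by $u_0$ and $u_1$. The first of these is the natural one by definition. For the second, take a zero $(A,v)$ of $u_1$ and write $v=Aw$. The kernel of $(A,v)$ has the basis $(e,0),(-w,1)$ and its cokernel is $C$. By \eqref{eq:normal}, the component of a variation $(\dot A,\dot v)$ normal to $\Sigma^2$ is
  \begin{equation}
    \label{eq:two}
    \big([\dot Ae],\,[\dot v-\dot Aw]\big)\in C\oplus C.
  \end{equation}
  The first entry is the component normal to $S_1$, evaluated on $e$. On vectors tangent to $S_1$ the second entry is $du_1$, as we see by writing $u_1=[v-Aw]$ with $w$ constant in a chart. Thus the two copies of $C$ in \eqref{eq:two} are those of definition \ref{defi:coor}, and their order is immaterial since their rank is even. Hence $u_1$ induces the natural coorientation of $\Sigma^2$.
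\end{proof}

\begin{proof}[Proof of corollary \ref{crly:cusp}]
  For a cusp map $\Sigma^{1,1}(f)=\Sigma^{1_2}(f)$, and an orientation of $M$ turns a cooriented embedded cobordism into an oriented one.
\end{proof}

\section{Open questions and concluding remarks}
\label{sec:fin}

Although we did not need the special perturbation of \cite{cst}, its properties can be read off from the proof.

\begin{rmk}
  Let $G\colon M\times\R\to N$ be any extension of the Morin map $f$ with $[\partial_tG]=\sigma_0$ along $\Sigma^1(f)$. Then $\Sigma^2(G)\cap M=\Sigma^{1,1}(f)$. Formula \eqref{eq:two} holds for every $k$, and we apply it to the derivative of $j^1G$ at a point $p$ of this locus. The first entry maps $T_pM$ onto $C$ with kernel $T_p\Sigma^1(f)$, and on this kernel the second entry is the surjection $d\sigma_0$. So $j^1G$ is transverse to $\Sigma^2$ along $M$, which is the purpose of the appendix of \cite{cst}.
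\end{rmk}

\begin{rmk}
  Before a metric is chosen, $\sigma_0$ is a section of $\Hom(K\otimes K,C)$, whereas $\sigma_1$ is a section of $C$. The coincidence therefore rests on the triviality of the square of a real line bundle, which has no analogue for holomorphic maps.
\end{rmk}

If $f$ has points of corank $2$, the cokernels no longer form a vector bundle over the singular set and the closures of the loci need not be manifolds. Our argument thus leaves open the remaining part of the problem raised in \cite[section 5]{cst}:

\begin{ques}
  For an arbitrary generic map $f$, are the closures of $\Sigma^{1_2}(f)$ and $\Sigma^2(\tilde f)\cap M$ related by a cobordism with controlled singularities?
\end{ques}

Some evidence comes from Fehér and Matszangosz \cite{fm}, who found that the Segre--Stiefel--Whitney classes of the two singularities agree in the range where they could compute both.

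\end{document}
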